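\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\rest}{\upharpoonright}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ltg}{\vartriangleleft}

\title{A short construction of good frames in tame AECs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vasey's theorem that a tame abstract elementary class with amalgamation and no maximal models, categorical in a suitable $\lambda$, has a type-full good frame on its models of size at least $\lambda$. The main new point is that the symmetry axiom of a type-full good frame follows from the other axioms, in a single cardinal, by Fodor's lemma. This removes the order property and its Hanf number from the argument. The other axioms are checked directly, and superstability is derived from categoricity without club guessing.
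\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Good frames are Shelah's axiomatization of superstable forking in an abstract elementary class (AEC) \cite[Chapter II]{She09}. His construction there uses categoricity in two successive cardinals and hypotheses beyond ZFC. In 2014, Vasey showed that for tame classes one categoricity cardinal suffices, in ZFC:

\begin{fact}[Theorem 1.3 in \cite{Vas16a}]\label{vasey}
Let $K$ be a $\mu$-tame AEC with amalgamation and no maximal models, $\mu \ge \LS(K)$. If $K$ is categorical in $\lambda$ and $\cf(\lambda) > \mu$, then $K$ has a type-full good $[\lambda,\infty)$-frame.
\end{fact}

He also proved two local forms, one from superstability and one from categoricity \cite[Theorems 7.1 and 7.3]{Vas16a}. They assume tameness, amalgamation, and no maximal models only below $h(\lambda) := \beth_{(2^\lambda)^+}$. We prove a statement that contains all three results.

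\begin{thm}\label{main}
Let $K$ be an AEC and let $\LS(K) \le \mu < \lambda < \theta$, where $\theta$ is a cardinal or $\infty$. Suppose that $K_{[\mu,\theta)}$ has amalgamation and no maximal models, that $K$ is $(\mu,<\theta)$-tame, and that one of the following holds:
\begin{enumerate}
\item[(a)] $K$ has arbitrarily large models and is categorical in $\lambda$.
\item[(b)] $K$ is $\mu$-superstable and every model in $K_\lambda$ is $\mu^+$-model-homogeneous.
\end{enumerate}
Then $K$ has a type-full good $[\lambda,\theta)$-frame.
\end{thm}

It is known that the cofinality assumption can be dropped, see \cite{Vas16b, VV17}. Our interest is in the proof. Beyond the basics of Galois types and Fodor's lemma, it quotes only two textbook results: the existence of universal extensions (Fact \ref{univ}) and of Ehrenfeucht--Mostowski models (Fact \ref{em}). It is simpler than the earlier proofs in three places.

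The first and most important is symmetry. In \cite{Vas16a}, the frame is extended up to $h(\lambda)$ by \cite{Bon14}, and a failure of symmetry is reflected to $\lambda$ by \cite{BV17}. It is then turned into a long order property as in \cite[Theorem 5.14]{BGKV16}, and this is stretched by Morley's method to contradict stability for $2$-types. The later treatments \cite{BV17, VV17, Leu24} also go through the order property. So does \cite{Vas17}, where categoricity is used to stretch a shorter sequence. We replace all of this with a one-page proof of:

\begin{thm}\label{redundant}
In the definition of a type-full good $\lambda$-frame, symmetry follows from the other axioms.
\end{thm}

Under tameness and amalgamation above $\lambda$, this is due to Boney and Vasey \cite[Theorem 1.1]{BV17}. We have not found the unconditional statement in the literature. The proof starts with the alternating sequence of the classical argument \cite[Theorem III.4.13]{She90}, built from two types that do not commute. Instead of stretching the sequence, we press down along it. This produces two new types that do not commute, \emph{one of which is a forking extension of an original one}. Repeating the step $\omega$ times contradicts local character. Arguments with two parallel chains of length $\lambda^+$ are familiar from \cite[Chapters II and III]{She09}; what we add is this descent.

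The second place is the construction of forking. We take the description in \cite[Proposition 4.8]{Vas16a} (see also \cite[III.9.5]{She09}) as the definition, in all cardinals at once. No auxiliary frame in $\mu$, frame transfer theorem, or directed system is then needed. Here we only streamline ideas of Shelah, VanDieren, Boney, and Vasey, which are credited where they occur.

The third place is the passage from categoricity to superstability. Vasey quotes it from \cite[Lemma 6.3]{She99}. For $\lambda$ of arbitrary cofinality it is the Shelah--Villaveces theorem \cite[Theorem 2.2.1]{SV99}, whose corrected proof \cite{BGVV17} treats continuity and alternations separately and uses club guessing. We keep the idea of that proof but need neither the case division nor club guessing.

Section \ref{prelim} fixes notation. Section \ref{forking} proves all the properties of forking except symmetry, Section \ref{symmetry} proves symmetry, and Section \ref{categ} derives superstability from categoricity. These three sections are independent of one another, and each starts by listing its hypotheses. They are combined in Section \ref{mainsec}, and Section \ref{conclusion} raises two questions.

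\section{Preliminaries}\label{prelim}

For background on AECs, see \cite{Bal09}. The following is in force throughout.

\begin{hypothesis}
$K$ is an AEC, $\LS(K) \le \mu < \theta$, and $K_{[\mu,\theta)}$ has amalgamation and no maximal models.
\end{hypothesis}

All models are in $K_{[\mu,\theta)}$. Models of size $\mu$ are called \emph{small}, and \emph{the letters $A,B,C,D$ always denote small models}. We write $f : N \to_M N'$ for a $K$-embedding that fixes $M$ pointwise. Chains are $\le$-increasing, not necessarily strictly.

\subsection{Galois types}

$S(M)$ is the set of Galois types of single elements over $M$. The type $\tp(a/M;P)$ is \emph{algebraic} if $a \in M$. We omit $P$ when it is clear. $K$ is \emph{stable in $\chi$} if $|S(M)| \le \chi$ for all $M \in K_\chi$. It is \emph{$(\mu,<\theta)$-tame} \cite{GV06} if any two distinct types in $S(M)$ differ on some small $A \le M$.

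For $f : M \to N$ and $p \in S(N)$, let
\[
f^*p := f^{-1}(p \rest f[M]) \in S(M).
\]
Then $(gf)^* = f^*g^*$, pulling back along an inclusion is restriction, and $f^*$ is onto by amalgamation.

When building a chain of types, we will keep the realization fixed and move the models, as in the proof of \cite[Lemma 5.12]{Vas16a}.

\begin{lem}\label{move}
If $q \in S(N)$ extends $\tp(a/M;P)$, then there are $P' \ge P$ of size $\|P\|+\|N\|$ and $f : N \to_M P'$ such that $\tp(a/f[N];P') = f(q)$.
\end{lem}
\begin{proof}
Write $q = \tp(c/N;Q)$ with $\|Q\| = \|N\|$. As $c$ and $a$ have the same type over $M$, there are $P' \ge P$ of the required size and $g : Q \to_M P'$ with $g(c) = a$. Let $f := g \rest N$.
\end{proof}

\subsection{Universal extensions}

We say that $N \ge M$ is \emph{universal over $M$} if $\|N\| = \|M\|$ and every extension of $M$ of that size embeds into $N$ over $M$. Such an $N$ is a proper extension and realizes every type over $M$. Amalgamation gives:
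\begin{enumerate}
\item[(U)] If $N$ is universal over $M$, $M_0 \le M_1$, and $\|M_1\| \le \|M\|$, then every embedding $M_0 \to M$ extends to an embedding $M_1 \to N$.
\end{enumerate}

\begin{fact}[Claim II.1.16 in \cite{She09}]\label{univ}
If $K$ is stable in $\chi \in [\mu,\theta)$, then every $M \in K_\chi$ has a universal extension.
\end{fact}

A \emph{universal chain} is a continuous chain $(N_i)$ with each $N_{i+1}$ universal over $N_i$. Both parts of the next lemma are standard.

\begin{lem}\label{chains} \
\begin{enumerate}
\item Let $\chi \in (\mu,\theta)$ be a cardinal and let $(N_i)_{i \le \chi}$ be a universal chain with $N_0 = A$. Then $\|N_i\| = \mu + |i|$, and every $N \ge A$ of size $\chi$ embeds into $N_\chi$ over $A$.
\item Let $\sigma \le \mu$ be regular and let $(A_k)_{k \le \sigma}$, $(B_k)_{k \le \sigma}$ be universal chains with $A_0 = B_0$. Then there is $f : A_\sigma \cong B_\sigma$ with $B_k \le f[A_{k+1}]$ for all $k < \sigma$.
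\end{enumerate}
\end{lem}
\begin{proof}
(1) The sizes are computed by induction. Write $N$ as the union of a continuous chain $(N_i')_{i<\chi}$ with $N_0' = A$ and $\|N_i'\| \le \mu + |i|$. Starting from the identity, (U) gives an increasing continuous sequence of embeddings $N_i' \to N_i$.

(2) Use (U) alternately on the two sides to build $f_k : A_k \to B_k$ for even $k$ and $g_k : B_k \to A_k$ for odd $k$, with $\operatorname{id} = f_0 \subseteq g_1^{-1} \subseteq f_2 \subseteq \cdots$. Take unions at limits and let $f := f_\sigma$.
\end{proof}

Write $M \ll N$ if $M \le N$ and, for all $A \le M$, every $B \ge A$ embeds into $N$ over $A$. This persists when $M$ is shrunk or $N$ is enlarged, and by (U) it holds when $N$ is universal over $M$. We call $M$ \emph{$\mu^+$-model-homogeneous} if $M \ll M$.\footnote{The usual definition also mentions submodels of size below $\mu$. We do not need them.} The union of a $\ll$-increasing chain whose length has cofinality above $\mu$ is $\mu^+$-model-homogeneous, since each small submodel lies in a member of the chain.

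\subsection{Splitting and superstability}

A type $p \in S(N)$ \emph{splits over} $A \le N$ if there are $B \ge A$ and $f,g : B \to_A N$ with $f^*p \ne g^*p$. This is the $\mu$-splitting of \cite[Definition 3.2]{She99}: the isomorphism in that definition is $gf^{-1}$. If $A \le A' \le N' \le N$ and $p$ does not split over $A$, then $p \rest N'$ does not split over $A'$.

\begin{mydef}\label{ss}
$K$ is \emph{$\mu$-superstable} if $K_\mu$ is nonempty, has joint embedding, and carries an isomorphism-invariant relation $\ltg$ such that:
\begin{enumerate}
\item For every $A$ there is $B$ with $A \ltg B$, and every such $B$ is universal over $A$.
\item $A \le A' \ltg B$ implies $A \ltg B$.
\item If $\sigma \le \mu$ is regular, $(A_i)_{i \le \sigma}$ is a continuous chain with $A_i \ltg A_{i+1}$ for all $i<\sigma$, and $p \in S(A_\sigma)$, then $p$ does not split over $A_i$ for some $i < \sigma$.
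\end{enumerate}
\end{mydef}

The main example of $\ltg$ is universal extension. We allow others so that the definition follows at once from the hypotheses of \cite[Theorem 7.1]{Vas16a}. Note that (1) implies stability in $\mu$.

\subsection{Good frames}

Let $\F = [\lambda,\theta)$ with $\mu \le \lambda < \theta$. It is convenient to define forking for algebraic types too.

\begin{mydef}\label{frame}
$K$ has a \emph{type-full good $\F$-frame} if $K_\F$ is nonempty, has amalgamation, joint embedding, and no maximal models, is stable in every cardinal of $\F$, and carries a relation ``$p \in S(N)$ does not fork over $M \le N$'' with the following properties. All models are in $K_\F$.
\begin{enumerate}
\item \emph{Invariance and monotonicity}: The relation is preserved by isomorphisms. If $M \le M' \le N' \le N$ and $p \in S(N)$ does not fork over $M$, then $p \rest N'$ does not fork over $M'$.
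\item \emph{Unique extension}: If $M \le N$, each $p \in S(M)$ has exactly one extension $p^N \in S(N)$ that does not fork over $M$.
\item \emph{Local character}: If $(M_i)_{i<\delta}$ is a chain of limit length with union $M$, each $p \in S(M)$ does not fork over some $M_i$.
\item \emph{Nonalgebraicity}: If $p$ is nonalgebraic, so is $p^N$.
\item \emph{Symmetry}: If $a \in N$ and $\tp(b/N;P)$ does not fork over $M$, then there are $P' \ge P$ and $M \le N' \le P'$ such that $b \in N'$ and $\tp(a/N';P')$ does not fork over $M$.
\end{enumerate}
\end{mydef}

\begin{remark}\label{usual}
Restricting the relation to nonalgebraic types gives a type-full good frame in the sense of \cite{Vas16a}. Indeed, if $p \in S(M)$ and $M \le N \le N'$, then (1) and (2) give
\[
p^M = p, \qquad p^{N'} \rest N = p^N, \qquad (p^N)^{N'} = p^{N'}.
\]
These are the existence, extension, and transitivity axioms. Continuity follows from local character and transitivity, and density of basic types is trivial. By (4), the types that these axioms and symmetry produce are nonalgebraic.

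Conversely, suppose a type-full frame satisfies the usual axioms except perhaps symmetry. Declare that an algebraic $p$ does not fork over $M$ when $p \rest M$ is algebraic. Then (1)--(4) hold.
\end{remark}

\section{Forking from splitting}\label{forking}

\begin{hypothesis}
$K$ is $\mu$-superstable and $(\mu,<\theta)$-tame.
\end{hypothesis}

\begin{mydef}
A type $p \in S(N)$ \emph{does not fork over} $M \le N$ if it does not split over some small $A \le M$.
\end{mydef}

We start with the reflection argument of \cite[Claim II.2.11]{She09} and \cite[Lemma 4.11]{Vas16a}. Stated for $\ll$, it covers every chain that we will meet.

\begin{lem}[Local character]\label{lc}
Let $(M_i)_{i<\delta}$ be a chain of limit length with union $M$, such that $M_i \ll M_{i+1}$ for all $i$. Then each $p \in S(M)$ does not fork over some $M_i$.
\end{lem}
\begin{proof}
We may assume that $\delta$ is regular. If $\delta > \mu$, then $M \ll M$ and every small submodel of $M$ lies in some $M_i$, so it suffices to treat the constant chain of length $\omega$ with value $M$. Hence we may assume that $\delta \le \mu$.

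Suppose that $p$ forks over every $M_i$. We build a continuous $\ltg$-increasing chain $(A_i)_{i \le \delta}$ with $A_i \le M_i$ for $i<\delta$, starting from any $A_0 \le M_0$. Given $A_i$, the type $p$ splits over it, so there is $B_i$ with $A_i \le B_i \le M$ such that $p \rest B_i$ splits over $A_i$. Choose $A' \le M_i$ containing $A_i$ and $M_i \cap \bigcup_{j \le i} B_j$. Since $M_i \ll M_{i+1}$, there is $A_{i+1} \le M_{i+1}$ with $A' \ltg A_{i+1}$, and so $A_i \ltg A_{i+1}$.

In the end $A_\delta$ contains every $B_i$. Thus $p \rest A_\delta$ splits over $A_i$ for all $i<\delta$, contrary to superstability.
\end{proof}

The next definition packages VanDieren's proofs of weak extension and weak uniqueness \cite[Theorems I.4.10 and I.4.12]{Van06}.

\begin{mydef}\label{follow}
Suppose that $A \ll M$ and $p \in S(M)$ does not split over $A$. For $B \ge A$, let $p_B := f^*p$, where $f : B \to_A M$ is arbitrary. For $N \ge A$, a type $q \in S(N)$ \emph{follows $p$} (over $A$) if $q \rest B = p_B$ whenever $A \le B \le N$.
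\end{mydef}

By definition, $g^*p_C = p_B$ for every $g : B \to_A C$. So if $q \in S(N)$ follows $p$, then $g^*q = p_B$ for every $g : B \to_A N$. This gives the first two statements below, and tameness gives the third.
\begin{enumerate}
\item[(F1)] The types $p$ and $p_B$ follow $p$. Following $p$ is preserved by pullback along embeddings that fix $A$, in particular by restrictions and by isomorphisms over $A$.
\item[(F2)] A type that follows $p$ does not split over $A$.
\item[(F3)] Over each $N \ge A$, at most one type follows $p$.
\end{enumerate}

\begin{lem}\label{spread}
Let $A$ and $p$ be as in Definition \ref{follow}, and let $A \le A' \ll N' \le N$. If $q \in S(N)$ does not split over $A'$ and $q \rest N'$ follows $p$, then $q$ follows $p$.
\end{lem}
\begin{proof}
Let $A \le B \le N$. Enlarging $B$, we may assume that $A' \le B$. Take $g : B \to_{A'} N'$. By nonsplitting, $q \rest B = g^*(q \rest N') = p_B$.
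\end{proof}

\begin{lem}[Uniqueness]\label{uniq}
Let $M \ll M' \le N$. If $q_1,q_2 \in S(N)$ do not fork over $M$ and agree on $M'$, then $q_1 = q_2$.
\end{lem}
\begin{proof}
Choose $A \le M$ over which neither type splits. By Lemma \ref{spread} with $A' = A$, both follow $q_1 \rest M'$ over $A$. Apply (F3).
\end{proof}

The next two lemmas correspond to \cite[Theorem 5.6 and Lemma 5.9]{Vas16a}. The second adapts an argument from \cite{Bon14}.

\begin{lem}[Stability]\label{stab}
$K$ is stable in every $\chi \in [\mu,\theta)$.
\end{lem}
\begin{proof}
We use induction on $\chi$, the case $\chi = \mu$ being known. Let $\chi > \mu$ and $N \in K_\chi$. By the induction hypothesis and Fact \ref{univ}, there is a universal chain $(N_i)_{i \le \chi}$ that starts at a small submodel of $N$. By Lemma \ref{chains}(1), $|S(N)| \le |S(N_\chi)|$. Each $q \in S(N_\chi)$ does not fork over some $N_i$, $i<\chi$, by Lemma \ref{lc}. It is then determined by $i$ and $q \rest N_{i+1}$, by Lemma \ref{uniq}. By the induction hypothesis there are at most $\chi$ such pairs.
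\end{proof}

\begin{lem}[Extension]\label{ext}
Let $A$ and $p$ be as in Definition \ref{follow}. Over every $N \ge A$ there is a type that follows $p$.
\end{lem}
\begin{proof}
We use induction on $\chi := \|N\|$. If $\chi = \mu$, take $p_N$. Otherwise, we build a universal chain $(N_i)_{i \le \chi}$ with $N_0 = A$, a continuous chain $(P_i)_{i \le \chi}$ of models of size at most $\chi$, and $a \in P_0$, such that $N_i \le P_i$ and $q_i := \tp(a/N_i;P_i)$ follows $p$.

\emph{This is enough.} Lemma \ref{chains}(1) gives $f : N \to_A N_\chi$, and $f^*q_\chi$ follows $p$.

\emph{This is possible.} Start with a realization $a$ of $p \rest A$. At a successor step, let $N'$ be universal over $N_i$. As $\|N'\| < \chi$, some type over $N'$ follows $p$, and it extends $q_i$ by (F1) and (F3). Lemma \ref{move} now gives $P_{i+1}$ and a suitable copy $N_{i+1}$ of $N'$. At a limit $i$, take unions. By Lemma \ref{lc}, there are $j<i$ and $A \le A' \le N_j$ such that $q_i$ does not split over $A'$. Since $A' \ll N_{j+1}$ and $q_{j+1}$ follows $p$, so does $q_i$, by Lemma \ref{spread}.
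\end{proof}

\begin{cor}\label{nosym}
Let $\mu < \lambda < \theta$ and suppose that every model in $K_\lambda$ is $\mu^+$-model-homogeneous. Then forking on $K_{[\lambda,\theta)}$ satisfies (1)--(4) of Definition \ref{frame}.
\end{cor}
\begin{proof}
Every $M \in K_{[\lambda,\theta)}$ satisfies $M \ll M$, since each small submodel lies in a submodel of size $\lambda$. Property (1) is clear and (3) is Lemma \ref{lc}.

For (2), let $p \in S(M)$ and $M \le N$. By Lemma \ref{lc} for a constant chain, $p$ does not split over some $A \le M$. Let $q \in S(N)$ follow $p$ over $A$. Then $q$ extends $p$ by (F1) and (F3), and does not fork over $M$ by (F2). It is the only such type by Lemma \ref{uniq}.

For (4), suppose that this $q$ is algebraic. Then $q \rest B$ is algebraic for some $A \le B \le N$. As $q \rest B = f^*p$ for some $f : B \to_A M$, the type $p$ is algebraic too.
\end{proof}

\section{Symmetry by descent}\label{symmetry}

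\begin{hypothesis}
$\F = [\lambda,\theta)$ with $\mu \le \lambda < \theta$, $K$ is stable in every cardinal of $\F$, and we are given a relation on $K_\F$ satisfying (1)--(3) of Definition \ref{frame}.
\end{hypothesis}

Neither tameness nor splitting is used in this section. Fix $\chi \in \F$. Until Corollary \ref{sym}, all models have size $\chi$. We first recall the usual product of stationary types.

\begin{mydef}
Let $p,q \in S(M)$. Choose $M \le M' \le P$, a realization $a \in M'$ of $p$, and a realization $b \in P$ of $q^{M'}$. Let $p \otimes q := \tp(ab/M;P)$, and call $M'$ a \emph{witness} for $(a,b)$. We say that $p$ and $q$ \emph{commute} if exchanging the two coordinates turns $p \otimes q$ into $q \otimes p$.
\end{mydef}

The product does not depend on the choices. Given two choices $(M_\ell',P_\ell,a_\ell,b_\ell)$, $\ell = 1,2$, we can amalgamate over $M$ and assume that $a_1 = a_2 = a$ and $P_1,P_2 \le P$. Let $c$ realize $q^P$. Then $c$ and $b_\ell$ have the same type over $M_\ell'$, which contains $a$. Hence $\tp(ab_1/M) = \tp(ac/M) = \tp(ab_2/M)$.

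\begin{lem}[Descent]\label{descent}
Suppose that $p,q \in S(M)$ do not commute. Then there are $N \ge M$ and $p',q' \in S(N)$ that do not commute, such that $p'$ extends $p$ and forks over $M$.
\end{lem}
\begin{proof}
We build continuous chains $(M_i)_{i<\chi^+}$ and $(N_i)_{i<\chi^+}$, and elements $b$, $a_i$, $b_i$, such that:
\begin{enumerate}
\item[(i)] $M_0 = M$ and $M_i \le N_i$.
\item[(ii)] $a_i,b_i \in M_{i+1}$ realize $p^{M_i}$ and $q^{M_i}$ respectively.
\item[(iii)] $b \in N_0$ and $\tp(b/M_i;N_i) = q^{M_i}$.
\end{enumerate}
Start with a realization $b$ of $q$. At a successor step, take $M' \ge M_i$ realizing $p^{M_i}$ and $q^{M_i}$. Lemma \ref{move}, applied to $q^{M'}$ and $b$, gives $N_{i+1}$ and a suitable copy $M_{i+1}$ of $M'$. At a limit $i$, take unions. Then $\tp(b/M_i)$ does not fork over some $M_j$, $j<i$, and extends $q^{M_j}$, so it equals $q^{M_i}$.

Now consider the types of $a_i$ and $b_i$ over the larger model $N_i$. For each limit $i$, there is $j<i$ such that neither forks over $N_j$. By Fodor's lemma, one $j$ works for $\chi^+$ many $i>j$. Let $N := N_j$. By stability, two of these indices $i<k$ satisfy
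\[
p' := \tp(a_i/N) = \tp(a_k/N), \qquad q' := \tp(b_i/N) = \tp(b_k/N).
\]
Clearly $p'$ extends $p$.

\emph{The types $p'$ and $q'$ do not commute.} We have $a_i,b_i \in M_k \le N_k$. The pair $(a_i,b_k)$ realizes $p \otimes q$, with witness $M_k$. It also realizes $p' \otimes q'$, with witness $N_k$. So $p' \otimes q'$ extends $p \otimes q$. In the same way, $(b_i,a_k)$ shows that $q' \otimes p'$ extends $q \otimes p$. Thus if $p'$ and $q'$ commuted, so would $p$ and $q$.

\emph{The type $p'$ forks over $M$.} By (iii), $(a_i,b)$ realizes $p \otimes q$, with witness $M_k$. If $p' = p^N$, then since $b \in N$, the pair $(b,a_i)$ realizes $q \otimes p$, with witness $N$. Again $p$ and $q$ would commute.
\end{proof}

\begin{thm}\label{commute}
Any two types over the same model commute.
\end{thm}
\begin{proof}
Call a type \emph{bad} if it fails to commute with some type over its domain. Badness is invariant under isomorphisms. Suppose that $\tp(a/M_0;P_0)$ is bad. By Lemmas \ref{descent} and \ref{move}, there are chains $(M_n)_{n<\omega}$ and $(P_n)_{n<\omega}$ with $M_n \le P_n$, such that each $\tp(a/M_{n+1};P_{n+1})$ is bad and forks over $M_n$. Then $\tp(a/\bigcup_n M_n;\bigcup_n P_n)$ forks over every $M_n$, contradicting local character.
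\end{proof}

\begin{cor}\label{sym}
Symmetry holds in $K_\F$.
\end{cor}
\begin{proof}
Suppose that $a \in N$ and $\tp(b/N;P)$ does not fork over $M$. Let $\chi := \|M\|$, $p := \tp(a/M)$, and $q := \tp(b/M)$. Passing to submodels of $N$ and $P$ of size $\chi$, we see that $(a,b)$ realizes $p \otimes q$. By Theorem \ref{commute}, $(b,a)$ realizes $q \otimes p$. Write $q \otimes p = \tp(b'a'/M;Q)$, with a witness $M' \le Q$ for $(b',a')$. There are $P' \ge P$ and $f : Q \to_M P'$ with $f(b') = b$ and $f(a') = a$. Take $N' := f[M']$.
\end{proof}

\section{Getting superstability}\label{categ}

\begin{hypothesis}
$K$ has arbitrarily large models and is categorical in $\lambda$, where $\mu < \lambda < \theta$.
\end{hypothesis}

We use Ehrenfeucht--Mostowski models in the following form, see \cite[Chapter 8]{Bal09}. It holds in any AEC with arbitrarily large models.

\begin{fact}\label{em}
There are a set of at most $\LS(K)$ terms and, for each infinite linear order $I$, a model $E(I) \in K$ of size at least $|I|$, such that:
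\begin{enumerate}
\item The elements of $E(I)$ are the values $t(\bar s)$ of the terms at finite strictly increasing tuples $\bar s$ from $I$.
\item If $I \subseteq J$, then $E(I) \le E(J)$ and the terms take the same values in both.
\item An order isomorphism $g : I \cong J$ induces an isomorphism $E(I) \cong E(J)$ sending $t(\bar s)$ to $t(g(\bar s))$.
\end{enumerate}
\end{fact}

Every model of size at most $\lambda$ extends to one of size $\lambda$, so it embeds into $E(\lambda)$. In particular, $K_\mu$ has joint embedding.

Fix a representation $a = t(s_1,\ldots,s_n)$ of each $a \in E(\lambda)$. For $I \subseteq \lambda$ of size $\mu$, the \emph{code of $a$ over $I$} records $t$ and, for each $\ell$, the least element of $I \cup \{\lambda\}$ that is $\ge s_\ell$ and whether that element equals $s_\ell$. There are at most $\mu$ codes over $I$. Moreover:
\begin{enumerate}
\item[(C1)] Elements with the same code over $I$ have the same type over $E(I)$.
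\item[(C2)] If $I \subseteq J$ and the code of $a$ over $J$ mentions only ordinals in $I \cup \{\lambda\}$, then it is also the code of $a$ over $I$.
\end{enumerate}
Statement (C2) is immediate. For (C1), if $t(\bar s)$ and $t(\bar s')$ have the same code, then $\bar s \mapsto \bar s'$ and the identity on $I$ together form an order isomorphism. Now apply Fact \ref{em}(3).

\begin{lem}\label{mustable}
$K$ is stable in $\mu$.
\end{lem}
\begin{proof}
Otherwise some model of size $\mu^+$ realizes $\mu^+$ types over a small submodel $A$. We may assume that it is a submodel of $E(\lambda)$. Then $A \le E(I)$ for some $I$ of size $\mu$, contradicting (C1).
\end{proof}

Next is Shelah's tree argument \cite[Claim 3.3]{She99}.

\begin{lem}\label{tree}
If $(C_k)_{k \le \mu}$ is a continuous chain of small models and $q \in S(C_\mu)$, then for some $k<\mu$, $q \rest C_{k+1}$ does not split over $C_k$.
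\end{lem}
\begin{proof}
Suppose not. For each $k<\mu$, choose $D_k \ge C_k$ and $u_k,v_k : D_k \to_{C_k} C_{k+1}$ with $u_k^*q \ne v_k^*q$. Let $(B_k)_{k \le \mu}$ be a universal chain with $B_0 = C_0$.

For $k \le \mu$ and $\eta \in {}^k2$ we define $f_\eta : C_k \to B_{2k}$, increasing along branches. Start with the identity and take unions at limits, where $2k = k$. Given $f_\eta$, use (U) to extend it to $f_{\eta 0} : C_{k+1} \to B_{2k+1}$. Use (U) again to extend $f_{\eta 0}u_kv_k^{-1}$ to $f_{\eta 1} : C_{k+1} \to B_{2k+2}$. Both maps extend $f_\eta$, and $f_{\eta 0}u_k = f_{\eta 1}v_k$.

For $\nu \in {}^\mu 2$, choose $q_\nu \in S(B_\mu)$ with $f_\nu^*q_\nu = q$. Suppose that $\nu$ extends $\eta 0$ and $\nu'$ extends $\eta 1$, where $\eta \in {}^k2$. Along the map $f_{\eta 0}u_k = f_{\eta 1}v_k$, the types $q_\nu$ and $q_{\nu'}$ pull back to $u_k^*q$ and $v_k^*q$, so they are distinct. Hence $|S(B_\mu)| \ge 2^\mu$, contradicting Lemma \ref{mustable}.
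\end{proof}

As in \cite{SV99, BGVV17}, we now copy a counterexample to superstability to stationarily many places in $E(\lambda)$ and press down. We only ask each copy to split over all earlier models, and do not record where the splitting happens. This is why no club has to be guessed.

\begin{thm}[Shelah--Villaveces]\label{shvi}
$K$ is $\mu$-superstable.
\end{thm}
\begin{proof}
Let $A \ltg B$ mean that $B$ is universal over $A$. Clauses (1) and (2) of Definition \ref{ss} hold by Lemma \ref{mustable}, Fact \ref{univ}, and (U). Suppose that $(A_k)_{k \le \sigma}$ and $p$ are a counterexample to (3).

Let $(M_i)_{i \le \mu^+}$ be a universal chain with $M_0 = A_0$. Let $\delta<\mu^+$ have cofinality $\sigma$. Lemma \ref{chains}(2), applied to a continuous cofinal subchain of $(M_i)_{i<\delta}$, gives $f : A_\sigma \cong M_\delta$ such that each $M_i$, $i<\delta$, lies in some $f[A_k]$, $k<\sigma$. Let $a_\delta \in M_{\delta+1}$ realize $f(p)$. Then
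\begin{equation}\label{splits}
\tp(a_\delta/M_\delta) \text{ splits over } M_i \text{ for all } i<\delta. \tag{$*$}
\end{equation}

We may assume that $M_{\mu^+} \le E(\lambda)$. For $i<\mu^+$, let $I_i$ consist of the ordinals below $\mu$ and those occurring in the representations of elements of $M_i$. The $I_i$ form a continuous chain of sets of size $\mu$, and $M_i \le E(I_i)$. The code of $a_\delta$ over $I_\delta$ mentions finitely many ordinals, so they lie in $I_j \cup \{\lambda\}$ for some $j<\delta$. By Fodor's lemma and the pigeonhole principle, this code is the same for all $\delta$ in an unbounded set $X \subseteq \mu^+$. By (C2) and (C1),
\begin{equation}\label{cohere}
\tp(a_\varepsilon/M_\delta) = \tp(a_\delta/M_\delta) \text{ for all } \delta<\varepsilon \text{ in } X. \tag{$**$}
\end{equation}

Choose a strictly increasing continuous sequence $(\gamma_k)_{k \le \mu}$ in $\mu^+$ with each $\gamma_{k+1} \in X$, and choose $\varepsilon \in X$ above $\gamma_\mu$. By \eqref{splits} and \eqref{cohere}, $\tp(a_\varepsilon/M_{\gamma_{k+1}})$ splits over $M_{\gamma_k}$ for every $k<\mu$. This contradicts Lemma \ref{tree}.
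\end{proof}

\section{Proofs of the main theorems}\label{mainsec}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (b). The class $K_{[\lambda,\theta)}$ is nonempty because $K_\mu$ is nonempty and there are no maximal models. Joint embedding passes up from $K_\mu$ by amalgamation. Stability is Lemma \ref{stab}. Corollary \ref{nosym} gives (1)--(4) of Definition \ref{frame}, and Corollary \ref{sym} then gives (5).

Assume (a). By Theorem \ref{shvi}, $K$ is $\mu$-superstable, so it is stable in $\lambda$ by Lemma \ref{stab}. Hence there is a universal chain of length $\mu^+$ in $K_\lambda$. Its union has size $\lambda$ and is $\mu^+$-model-homogeneous. By categoricity, (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{redundant}]
Apply Remark \ref{usual} and Corollary \ref{sym} with $\mu = \lambda$ and $\theta = \lambda^+$.
\end{proof}

\begin{remark}
Fact \ref{vasey} is case (a) of Theorem \ref{main} with $\theta = \infty$. Theorems 7.1 and 7.3 of \cite{Vas16a} are cases (b) and (a) with $\theta = h(\lambda)$. For the latter, having no maximal models below $h(\lambda)$ gives a model of size $h(\lambda) \ge h(\LS(K))$, and hence arbitrarily large models. The variant for a large successor categoricity cardinal \cite[Theorem 7.4]{Vas16a} follows from Theorem 7.3 as it does there, by quoting tameness and downward categoricity from \cite{She99}.
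\end{remark}

\section{Conclusion and further questions}\label{conclusion}

Tameness entered the proof only through (F3), and symmetry over a model was proved using only models of the same size. As a result, the hypotheses of Theorem \ref{main} on tameness and amalgamation stop where the frame stops. For a good $\lambda$-frame they are needed up to $\lambda$, and not up to $h(\lambda)$.

We have not pursued two questions. First, Lemma \ref{descent} applies local character to $\tp(a_i/N_i)$, which need not be basic in a general frame. Does Theorem \ref{redundant} hold for frames that are not type-full? Second, the chains in Section \ref{symmetry} leave room for universal extensions at successor steps. This suggests running the descent over limit models, to obtain the $\mu$-symmetry studied in \cite{VV17} from $\mu$-superstability alone.

\end{document}
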